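\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Polynomials of Hermite-driven moving averages]{A short proof of the limit theorem for polynomials of Hermite-driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garino, Nourdin, Nualart and Salamat proved that the time integral of a polynomial of a moving average driven by a non-Gaussian Hermite process, once centred and rescaled, converges to a multiple of a fractional Brownian motion or of a Rosenblatt process. We give a short proof. We consider the measures that satisfy a certain H\"older inequality and show that this class is closed under contraction. This one observation replaces both the power counting theorem and the multilinear Hardy--Littlewood--Sobolev inequality. It gives the functional convergence and the explicit constants, and it needs no boundedness or rate of decay for the kernel.
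\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Fix an integer $q\ge1$ and $H\in(\frac12,1)$, and put
\[
\gamma=\frac{2(1-H)}{q},\qquad H_k=1-\frac{k\gamma}{2}\quad(k\ge1).
\]
Thus $q\gamma<1$ and $H_q=H$. The index called $H_0$ in \cite{GNNS} is our $H_1$, and $H_2=2H_1-1$.

Let $\varphi(u)=b^{-1/2}u^{-(1+\gamma)/2}$ for $u>0$ and $\varphi(u)=0$ for $u\le0$, where $b=\mathrm B(\frac{1-\gamma}2,\gamma)$. The beta integral gives
\begin{equation}\label{beta}
\int_\R\varphi(s-\xi)\varphi(t-\xi)\,d\xi=|s-t|^{-\gamma}\in(0,\infty].
\end{equation}
Let $I_m$ be the $m$-fold Wiener--It\^o integral with respect to a two-sided Brownian motion. If $k\gamma<1$, the Hermite process of order $k$ and index $H_k$ is
\[
Z_k(t)=\sigma_k^{-1}I_k(f_t),\qquad
f_t(\xi)=\int_0^t\prod_{j=1}^k\varphi(s-\xi_j)\,ds,\qquad
\sigma_k^2=\frac{k!}{H_k(2H_k-1)} .
\]
By \eqref{beta}, $f_t\in L^2(\R^k)$ and $\E Z_k(1)^2=1$. The process $Z_k$ is $H_k$-self-similar; $Z_1$ is fractional Brownian motion and $Z_2$ is the Rosenblatt process.

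Let $x:\R\to\R$ satisfy
\begin{equation}\tag{A}\label{A}
\int|x(u)|\,du<\infty,\qquad \iint|x(u)x(v)|\,|u-v|^{2H-2}\,du\,dv<\infty .
\end{equation}
The second condition is the usual one under which the Wiener integral with respect to $Z_q$ is defined \cite{MT}. The moving average is
\begin{equation}\label{X}
X(t)=\int_\R x(t-u)\,dZ_q(u)
=\sigma_q^{-1}I_q\Big(\int_\R x(u)\prod_{j=1}^q\varphi(t-u-\xi_j)\,du\Big).
\end{equation}
It is continuous in $L^2(\Omega)$, and we take a measurable version. For a real polynomial $P(y)=\sum_{n=0}^Na_ny^n$, set
\[
S(T)=\int_0^T\big(P(X(t))-\E P(X(t))\big)\,dt .
\]

To write the limiting constants, take an array with $n$ rows and $q$ columns. Let $\mathcal G(n,k)$ be the set of ways to pair off all but $k$ of its cells, with the two cells of each pair in different rows. For $G\in\mathcal G(n,k)$ with $\alpha_{ij}$ pairs between rows $i$ and $j$, let
$w_G(u)=\prod_{i=1}^nx(u_i)\prod_{i<j}|u_i-u_j|^{-\gamma\alpha_{ij}}$. Put
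\begin{equation}\label{K}
K_k=\sigma_k\sum_{n=1}^Na_n\sigma_q^{-n}\sum_{G\in\mathcal G(n,k)}\int_{\R^n}w_G(u)\,du .
\end{equation}
We will see that these integrals converge absolutely.

\begin{thm}\label{main}
Let $q\ge2$ and assume \eqref{A}. As $T\to\infty$, the following convergences hold in distribution in $C([0,1])$.
\begin{enumerate}
\item[(i)] If $q$ is odd and $a_n\ne0$ for some odd $n$, then $T^{-H_1}S(T\,\cdot)\to K_1Z_1$.
\item[(ii)] If $q$ is even, or if $a_n=0$ for all odd $n$, then $T^{-H_2}S(T\,\cdot)\to K_2Z_2$.
\end{enumerate}
\end{thm}

Both cases come from one reduction principle.

\begin{thm}\label{red}
Let $q\ge1$, assume \eqref{A}, and let $k\ge1$ satisfy $k\gamma<1$. Suppose that $P(X(0))$ has no component in the Wiener chaoses of orders $1,\dots,k-1$. Then
\[
\|S(T)-K_kZ_k(T)\|_{L^2(\Omega)}=o(T^{H_k}),
\]
and $T^{-H_k}S(T\,\cdot)\to K_kZ_k$ in distribution in $C([0,1])$.
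\end{thm}

\subsection{Previous work}
Reduction to the lowest chaos goes back to Taqqu \cite{Ta} and Dobrushin and Major \cite{DM}, for functions of Gaussian processes. Tran \cite{Tr} treated $P(y)=y^2$ under \eqref{A}, for Hermite-driven moving averages started at time $0$, in the sense of finite-dimensional distributions.

Theorem~\ref{main} is the main result of Garino, Nourdin, Nualart and Salamat \cite[Theorem~2]{GNNS}. They assume that $x$ is supported in $\R_+$, bounded, and $o(u^{-L})$ at infinity for some $L>1$. Every bounded integrable $x$ satisfies \eqref{A}, as one sees by splitting the double integral at $|u-v|=1$. So our statement contains theirs. Their proof expands $X(t)^n$ into iterated contractions indexed by multi-indices, and estimates the resulting singular integrals in $2n+1$ variables. It uses Beckner's multilinear Hardy--Littlewood--Sobolev inequality, the power counting theorem and its converse, and hypercontractivity. The chaos of order $m$ needs separate arguments in the cases $m\gamma<1$, $m\gamma=1$ and $m\gamma>1$.

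The only other approach to general polynomials that we know is Gehringer's \cite{Ge}. His results also cover certain power series, vectors of functionals and Brownian limits, which we do not consider. In addition to \eqref{A}, he assumes that the function $\rho$ in \eqref{rho} below is $O(|t|^{2H-2})$. He computes the iterated symmetrized contractions and analyses the associated graphs to show that the $m$th chaos has covariance $O(|t|^{-m\gamma})$. He then identifies the limit through the spectral representation.

\subsection{What is new}
The contribution is the proof. We keep the overall plan of these papers: expand in chaoses using \eqref{beta}, and show that the lowest chaos dominates. Two things change.

First, we never estimate an iterated contraction directly. We isolate a property of $X$ that survives a single contraction (Lemma~\ref{key}). It therefore passes to all polynomials in $X$, and it gives one covariance bound valid for every chaos. The successive use of H\"older's inequality behind this is in the spirit of Finner's inequality \cite{Fi}, which we do not need.

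Second, the kernel of the leading chaos is an integral of translates of $f_T$. Its convergence is then just the continuity of translations in $L^2$.

As a by-product, \eqref{A} suffices. For example, $x=\sum_{n\ge1}n^{-2}\mathbf 1_{[2^n,2^n+1]}$ satisfies \eqref{A}. It satisfies the hypothesis of neither \cite{GNNS} nor \cite{Ge}, since $x(2^n)=n^{-2}$ and $\rho(2^n-2)\ge n^{-2}$.

\subsection{Standard facts}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^m)$. Besides elementary integration theory, we use three textbook facts.

\smallskip
\noindent\emph{Isometry} \cite[\S1.1.2]{Nu}. Multiple integrals of different orders are orthogonal. If $\tilde f$ is the symmetrization of $f$, then $I_m(f)=I_m(\tilde f)$ and $\E I_m(f)^2=m!\|\tilde f\|^2\le m!\|f\|^2$.

\smallskip
\noindent\emph{Product of two integrals} \cite[Proposition~1.1.3]{Nu}. A \emph{matching} is a set $M\subset\{1,\dots,m\}\times\{1,\dots,n\}$, possibly empty, in which no first index and no second index is repeated. For $f\in L^2(\R^m)$ and $g\in L^2(\R^n)$, form $f\otimes_Mg$ from $f(\xi)g(\zeta)$ by setting $\xi_i=\zeta_j$ and integrating out this variable, for each $(i,j)\in M$. Then
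\begin{equation}\label{prod}
I_m(f)I_n(g)=\sum_MI_{m+n-2|M|}(f\otimes_Mg).
\end{equation}
This is the usual formula with the symmetrizations written out: there are $r!\binom mr\binom nr$ matchings of size $r$.

\smallskip
\noindent\emph{Kolmogorov's criterion} \cite[Theorem~12.3]{Bi}. Continuous processes $Y_T$ with $Y_T(0)=0$ are tight in $C([0,1])$ if $\E|Y_T(t)-Y_T(s)|^2\le C|t-s|^{a}$, where $C$ and $a>1$ do not depend on $T,s,t$.

\section{The proof}

Assume \eqref{A} and, to avoid a trivial case, that $\int|x|>0$. Constants $C$ do not depend on the time variables.

\subsection{The basic covariance}
Put
\begin{equation}\label{rho}
\rho(t)=\iint|t-u+v|^{-q\gamma}\,|x(u)x(v)|\,du\,dv .
\end{equation}
The second condition in \eqref{A} says that $\rho(0)<\infty$.

\begin{lem}\label{rholem}
The function $\rho$ is bounded. If $m\ge k\ge1$ and $k\gamma<1$, then
\[
\int_{-T}^T\rho(t)^{m/q}\,dt\le CT^{1-k\gamma}\qquad\text{for all }T>0 .
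\]
If moreover $m>k$, the integral is $o(T^{1-k\gamma})$ as $T\to\infty$.
\end{lem}

\begin{proof}
Let $g_t(\xi)=\int|x(u)|\prod_{j=1}^q\varphi(t-u-\xi_j)\,du$. By \eqref{beta} and Tonelli's theorem, $\rho(t)=\langle g_t,g_0\rangle$. Now $g_t$ is the translate of $g_0\in L^2(\R^q)$ by $(t,\dots,t)$. Hence $\rho\le\rho(0)$. Approximating $g_0$ by compactly supported functions shows that $\rho(t)\to0$ as $|t|\to\infty$.

Let $p=\max(k,q)$, so that $p\gamma<1$. Let $\tau,U,V$ be independent, with $\tau$ uniform on $[-T,T]$ and $U,V$ of density proportional to $|x|$. Then $\rho(t)$ is a constant multiple of $\E|t-U+V|^{-q\gamma}$. Jensen's inequality, used twice, gives
\[
\big(\E\rho(\tau)^{k/q}\big)^{p/k}\le\E\rho(\tau)^{p/q}\le C\,\E|\tau-U+V|^{-p\gamma}\le CT^{-p\gamma}.
\]
The last step holds because $\int_{-T}^T|t-a|^{-p\gamma}dt$ is largest at $a=0$. This proves the bound for $m=k$, and hence for $m>k$ because $\rho$ is bounded.

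Finally, if $m>k$ and $\varepsilon>0$, then $\rho^{m/q}\le\varepsilon\rho^{k/q}$ outside a bounded interval. So the integral is at most $C_\varepsilon+\varepsilon CT^{1-k\gamma}$, and $1-k\gamma>0$.
\end{proof}

\subsection{Tame measures}
For a Borel function $\psi:\R\to[0,\infty]$, write
\[
\|\psi\|_*=\Big(\int\psi(u)^q\,|x(u)|\,du\Big)^{1/q}.
\]
Call a finite signed measure $\mu$ on $\R^m$ \emph{tame}, with constant $C_\mu<\infty$, if
\begin{equation}\label{tame}
\int\prod_{j=1}^m\psi_j(u_j)\,|\mu|(du)\le C_\mu\prod_{j=1}^m\|\psi_j\|_*
\end{equation}
for all such functions $\psi_1,\dots,\psi_m$. Here $0\cdot\infty=0$. A measure on $\R^0$ is a number, and \eqref{tame} then reads $|\mu|\le C_\mu$.

Linear combinations of tame measures on $\R^m$ are tame. The basic example is the measure $\lambda$ on $\R^q$ defined as the image of $\sigma_q^{-1}x(u)\,du$ under $u\mapsto(u,\dots,u)$. For $\lambda$, \eqref{tame} is H\"older's inequality.

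\begin{lem}[Contraction preserves tameness]\label{key}
Let $\mu$ and $\nu$ be tame measures on $\R^m$ and $\R^n$, let $M$ be a matching, and let $t\in\R$. Then
\begin{equation}\label{weight}
\prod_{(i,j)\in M}|t-u_i+v_j|^{-\gamma}\,\mu(du)\,\nu(dv)
\end{equation}
is a finite signed measure. Its marginal on the unmatched coordinates, denoted $\mu\otimes_M^t\nu$, is tame with constant $C_\mu C_\nu\,\rho(t)^{|M|/q}$.
\end{lem}

\begin{proof}
For $z\in\R$ let $\theta(z)=\big\|\,|t-\cdot+z|^{-\gamma}\big\|_*$. By definition, $\|\theta\|_*=\rho(t)^{1/q}$. Attach test functions $\psi_i(u_i)$ and $\chi_j(v_j)$ to the unmatched coordinates. Apply \eqref{tame} first to $\mu$, with $v$ fixed, and then to $\nu$:
\begin{align*}
&\iint\prod_{(i,j)\in M}|t-u_i+v_j|^{-\gamma}\prod_i\psi_i(u_i)\prod_j\chi_j(v_j)\,|\mu|(du)\,|\nu|(dv)\\
&\qquad\le C_\mu\prod_i\|\psi_i\|_*\int\prod_{(i,j)\in M}\theta(v_j)\prod_j\chi_j(v_j)\,|\nu|(dv)\\
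&\qquad\le C_\mu C_\nu\,\rho(t)^{|M|/q}\prod_i\|\psi_i\|_*\prod_j\|\chi_j\|_* .
\end{align*}
Both steps are valid because each coordinate occurs in exactly one factor. Since $\|1\|_*<\infty$, taking all test functions equal to $1$ shows that \eqref{weight} is finite. General test functions give the tameness of its marginal.
\end{proof}

\subsection{The chaos expansion}
To a tame measure $\mu$ on $\R^m$ we attach the kernels
\[
h_t^\mu(\xi)=\int\prod_{j=1}^m\varphi(t-u_j-\xi_j)\,\mu(du),\qquad\xi\in\R^m .
\]
By \eqref{beta}, Tonelli's theorem, and Lemma~\ref{key} with $M=\{(j,j):j\le m\}$,
\[
\big\langle h_s^{|\mu|},h_t^{|\mu|}\big\rangle
=\iint\prod_{j=1}^m|s-t-u_j+v_j|^{-\gamma}\,|\mu|(du)\,|\mu|(dv)\le C_\mu^2\,\rho(s-t)^{m/q}.
\]
So $h_t^\mu$ is defined almost everywhere, belongs to $L^2(\R^m)$, and satisfies
\begin{equation}\label{cov}
|\langle h_s^\mu,h_t^\mu\rangle|\le C_\mu^2\,\rho(s-t)^{m/q}.
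\end{equation}
Applying \eqref{beta} to the matched variables only gives, for tame $\mu$ and $\nu$,
\begin{equation}\label{contr}
h_t^\mu\otimes_Mh_t^\nu=h_t^{\,\mu\otimes_M^0\nu}.
\end{equation}
For positive measures this is Tonelli's theorem, and the general case follows by bilinearity.

\begin{lem}\label{exp}
There are tame measures $\mu_m$ on $\R^m$, not depending on $t$, such that
\[
P(X(t))=\sum_{m=0}^{Nq}I_m(h_t^{\mu_m}).
\]
We have $\mu_m=0$ unless $m\equiv nq\pmod2$ for some $n$ with $a_n\neq0$. If $k\ge1$ and $k\gamma<1$, then $\sigma_k\mu_k(\R^k)=K_k$.
\end{lem}

\begin{proof}
By \eqref{X}, $X(t)=I_q(h_t^\lambda)$. For tame $\mu$ on $\R^m$, \eqref{prod} and \eqref{contr} give
\[
I_m(h_t^\mu)\,X(t)=\sum_MI_{m+q-2|M|}\big(h_t^{\,\mu\otimes_M^0\lambda}\big),
\]
and the measures on the right are tame by Lemma~\ref{key}. By induction, $X(t)^n$ is a finite sum of terms $I_m(h_t^\mu)$ with $\mu$ tame, $m\le nq$ and $m\equiv nq\pmod 2$. This proves the first two assertions.

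To read off the constant, let row $i$ of the array represent the $i$th factor $X(t)$. Multiplying by this factor pairs some cells of row $i$ with unpaired cells of earlier rows, in all possible ways. So the terms of order $m$ in $X(t)^n$ are indexed by $G\in\mathcal G(n,m)$. By \eqref{weight}, the measure indexed by $G$ is the image of $\sigma_q^{-n}w_G(u)\,du$ under the map that assigns $u_i$ to each unpaired cell of row $i$. Running the induction first with $|x|$ in place of $x$, so that all the measures are positive and finite, shows that $w_G$ is integrable. Taking an image preserves total mass, and \eqref{K} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{red}}
The kernel $h_t^{\mu_m}$ is the translate of $h_0^{\mu_m}$ by $(t,\dots,t)$. Hence $t\mapsto h_t^{\mu_m}$ is continuous in $L^2$, and $\E I_m(h_t^{\mu_m})^2$ does not depend on $t$. In particular, the terms of orders $1,\dots,k-1$ in Lemma~\ref{exp} vanish for every $t$, and
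\[
S(T)=\sum_{m\ge k}S_m(T),\qquad S_m(T)=I_m\Big(\int_0^Th_t^{\mu_m}\,dt\Big).
\]
The sum is finite; we set $\mu_m=0$ for $m>Nq$.

\smallskip
\noindent\emph{Tightness and the higher chaoses.} By the isometry and \eqref{cov}, for $s<t$,
\[
\E|S_m(t)-S_m(s)|^2\le C\,(t-s)\int_{-(t-s)}^{t-s}\rho(r)^{m/q}\,dr .
\]
Since $2-k\gamma=2H_k$, Lemma~\ref{rholem} yields
\begin{equation}\label{bounds}
\E|S(t)-S(s)|^2\le C|t-s|^{2H_k},\qquad \E|S(T)-S_k(T)|^2=o(T^{2H_k}).
\end{equation}
The first bound also holds for $T^{-H_k}S(T\,\cdot)$, with the same constant. As $2H_k>1$, these processes are tight.

\smallskip
\noindent\emph{The leading chaos.} By Fubini's theorem, $\int_0^Th_t^{\mu_k}\,dt=\int f_T(\cdot+u)\,\mu_k(du)$. By Lemma~\ref{exp}, $K_kZ_k(T)=\mu_k(\R^k)\,I_k(f_T)$. Therefore
\[
S_k(T)-K_kZ_k(T)=I_k\Big(\int\big(f_T(\cdot+u)-f_T\big)\,\mu_k(du)\Big).
\]
Since $\varphi$ is homogeneous, $f_T(\xi)=T^{H_k-k/2}f_1(\xi/T)$. The isometry and Minkowski's inequality now give
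\[
T^{-H_k}\|S_k(T)-K_kZ_k(T)\|_{L^2(\Omega)}\le\sqrt{k!}\int\big\|f_1(\cdot+u/T)-f_1\big\|\,|\mu_k|(du).
\]
The integrand is at most $2\|f_1\|$, and it tends to $0$ by the continuity of translations in $L^2(\R^k)$. The measure $|\mu_k|$ is finite, so the right side tends to $0$. Together with \eqref{bounds}, this proves the first assertion.

Consequently $T^{-H_k}\big(S(Tt)-K_kZ_k(Tt)\big)\to0$ in $L^2(\Omega)$ for each $t\in[0,1]$. The process $T^{-H_k}Z_k(T\,\cdot)$ has the law of $Z_k$, so the finite-dimensional distributions converge. With tightness, this proves the second assertion. \qed

\subsection{Proof of Theorem~\ref{main}}
Since $q\ge2$, we have $2\gamma\le q\gamma<1$. In case (i), apply Theorem~\ref{red} with $k=1$, where the condition on the chaoses is empty. In case (ii), $nq$ is even whenever $a_n\ne0$. So $\mu_1=0$ by Lemma~\ref{exp}, and Theorem~\ref{red} applies with $k=2$. \qed

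\section{Two remarks}

\noindent\emph{The constants.} The number of pairings with $\alpha_{ij}$ pairs between rows $i$ and $j$, and $\beta_i$ unpaired cells in row $i$, is $q!^n/(\prod_i\beta_i!\prod_{i<j}\alpha_{ij}!)$. This is the coefficient $C_\alpha$ of \cite{GNNS}. Grouping \eqref{K} by $\alpha$ gives the expression in \cite[Remark~3]{GNNS}, once the factor $b^{\sum_{i<j}\alpha_{ij}}$ from their contraction formula is included there. As in \cite{GNNS}, the constant may be zero, for example when $P(y)=y$ and $q\ge3$.

\smallskip
\noindent\emph{The Gaussian case.} Let $q=1$ and $\E X(0)^2=1$, and let $P$ have centred Hermite rank $d$. The condition $d\gamma<1$ means $H>1-\frac1{2d}$, and $H_d=1-d(1-H)$. Kernels in $L^1\cap L^{1/H}$ satisfy \eqref{A}, by the classical Hardy--Littlewood inequality. So Theorem~\ref{red} with $k=d$ also contains the non-central part of \cite[Theorem~1]{GNNS}.

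\end{document}
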